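\documentclass[aps,prd,10pt,tightenlines,nofootinbib]{revtex4}

\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ra}{\rangle}
\newcommand{\f}{\frac}
\newcommand{\pp}{\partial}
\newcommand{\id}{\mathbb{I}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Inv}{Inv}

\newtheorem{res}{Result}

\begin{document}

\title{Generating Functions and Flat Dynamics for Coherent Spin Networks on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


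\begin{abstract}
Bonzom and Livine summed three generating functions for SU(2) coherent spin network evaluations on the 2-vertex graph, recovered the geometric one from Wheeler-DeWitt equations, and asked whether their equations determine it on other graphs. We prove that they do on every graph. Our main result is stronger and local: around a cycle of length $n\geq3$, the $n$ scalar equations attached to the corners are equivalent to the flatness of the holonomy, for any valences and with no growth assumption on the wave-function. This fails for $n=2$, and it fails if one corner is left out. It follows that the solutions on a 2-complex with such faces form the dual of the $\SL(2,\C)$ character ring of its fundamental group. On a simple graph, $E-V+1$ cycles, the least possible number, single out the evaluation. We also extend the exponential and Bessel closed forms to arbitrary graphs with mixed weights, and reduce the geometric generating function of the 6j-symbols to a single contour integral.
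\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The states of loop quantum gravity live on graphs. On a fixed graph they are gauge invariant functions of $\SU(2)$ holonomies, and the underlying phase space can be described with one spinor per half-edge \cite{twisted}. Quantizing these spinors leads to coherent intertwiners and coherent spin networks \cite{un2,un4}. The value of a coherent spin network at the trivial connection plays two roles. It is the wave-function of flat space, and it is a generating function for the re-coupling coefficients of the graph.

Such generating functions go back to Schwinger and Bargmann \cite{schwinger,bargmann}. With Schwinger's combinatorial weights they are now well understood. Westbury computed them on planar 3-valent graphs \cite{westbury}, Costantino and March\'e added holonomies \cite{cm}, and Freidel and Hnybida treated all graphs \cite{fh}. On planar 3-valent graphs they are dual to the Ising model \cite{ising}.

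Bonzom and Livine showed in \cite{bl} that other weights deserve attention. On the 2-vertex graph they found a rational, an exponential and a Bessel closed form. The last one, which they call the geometric generating function $\cW$, is peaked on the expected classical geometry and obeys particularly simple Wheeler-DeWitt equations. They solved these equations on the 2-vertex graph with the help of an additional $\U(N)$ symmetry. For a general graph they derived one scalar partial differential equation for each corner of each cycle, and left open whether these equations determine $\cW$.

The difficulty is that each equation keeps a single spinor matrix element of the curvature, and the spinors do not commute with the holonomy. Projected constraints can have unwanted solutions. Charles and Livine found that Wilson loop constraints on independent loops admit derivatives of the flat state, which they removed by constraining further loops \cite{charles}. For Hamiltonians projected on fluxes or spinors, flatness was recovered on triangular faces with 3-valent nodes in \cite{bf,blspinor}, from the recursion relations of the 6j-symbol. Bonzom, Dupuis and Pan treated faces of any length in a $q$-deformed setting, with a larger family of constraints labeled by the pairs of edges of a face \cite{bdp}. To our knowledge, the equations of \cite{bl} have not been solved on general graphs. As for $\cW$ itself, generalized Racah formulas \cite{fh2} and multiloop expansions \cite{bghy} give access to its coefficients, but \cite{fh} regarded it as beyond exact evaluation already on the tetrahedron.

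In this paper we solve these equations. We prove that the corner equations of one cycle of length at least three say exactly that its holonomy is trivial. The proof uses no re-coupling identity. It reads each equation as a first order recursion in the overall spin of the cycle, and shows that the recursions of the different corners are compatible only if the large spin limit of the solution is an intertwiner.

Sec.~\ref{sec:setup} fixes the notation. In Sec.~\ref{sec:GF} we extend the closed forms of \cite{bl} to arbitrary graphs, as a fairly direct consequence of \cite{fh}. Sec.~\ref{sec:wdw} presents the corner equations and answers the question of \cite{bl}. The equivalence with flatness is proved in Sec.~\ref{sec:local}, and Sec.~\ref{sec:complex} deduces the space of physical states on a 2-complex. Appendix~\ref{app:sharp} shows that the hypotheses are sharp, and Appendix~\ref{app:example} works out a small example.

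\section{Coherent Spin Networks and Spinor Wave-Functions} \label{sec:setup}

\subsection{Spinors, Cycles and Corners}

For a spinor $z\in\C^2$ we write $|z\ra$ for the column vector and $[z|={}^tz\,\epsilon$, with $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Thus $[z|w\ra=z^0w^1-z^1w^0$, and
\be \label{spinorid}
|w\ra[z|-|z\ra[w|=[z|w\ra\,\id,\qquad [gz|\,g=[z|\quad\text{for } g\in\SL_2\equiv\SL(2,\C).
\ee
The representation of spin $j$ is denoted $\cV^j$.

Let $\Gamma$ be a finite connected oriented graph with $V$ vertices and $E$ edges. Valences are arbitrary and multiple edges are allowed. Each edge joins two distinct vertices\footnote{Nothing is lost for the dynamics. For an edge with both ends at one vertex, the constraint reads $w\cdot\pp_w\Psi=[z|w\ra\Psi$. It forces $\Psi$ to be $e^{[z|w\ra}$ times a state on the remaining edges.}, and carries a spinor $w_e$ at its source $s(e)$ and a spinor $z_e$ at its target $t(e)$. The coherent spin network $\varphi$ and the geometric generating function $\cW$ are defined by \cite{un4,bl}
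\be \label{defW}
K(g)=e^{\sum_e[z_e|g_e|w_e\ra},\qquad
\varphi(g)=\int_{\SU(2)^V}\prod_v dh_v\ K\bigl(h_{t(e)}^{-1}g_eh_{s(e)}\bigr),\qquad
\cW=\varphi(\id).
\ee
Reversing an edge and substituting $(g,z,w)\to(g^{-1},-w,z)$ leaves $K$ unchanged.

A \emph{cycle} $c$ of length $n\geq2$ is a closed path with distinct vertices $v_1,\dots,v_n$ and distinct edges $1,\dots,n$. Indices are taken modulo $n$. Using the substitution above, we always orient the edge $a$ from $v_a$ to $v_{a+1}$. The two spinors $z_{a-1}$ and $w_a$ then sit at $v_a$ and form the \emph{corner} $a$. We set
\be
F_a=[z_{a-1}|w_a\ra,\qquad A_c=\prod_{a=1}^nF_a,\qquad G_c=g_n\cdots g_1 .
\ee
The polynomial $A_c$ depends neither on the starting point nor on the direction of the cycle.

\subsection{Wave-Functions as Linear Forms} \label{sec:forms}

We call \emph{state} a formal power series $\Psi$ in the spinors which satisfies the matching condition: each monomial has the same degree in $z_e$ and in $w_e$, for every edge. No convergence is required. A state is \emph{gauge invariant} if it is invariant under the rotation of all the spinors at any given vertex by an element of $\SL_2$. This is the quantum closure constraint.

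The coefficients of $[z|g|w\ra^{2j}$, as a polynomial in $z$ and $w$, are non-zero multiples of the matrix elements of $g$ in $\cV^j$. By the Peter-Weyl theorem, the Taylor coefficients of $K$ therefore form a basis of the algebra $\C[\SL_2^E]$ of polynomial functions of the holonomies. Hence the map
\be \label{dictionary}
\mu\ \longmapsto\ \Psi=\mu(K)
\ee
is a bijection from linear forms on $\C[\SL_2^E]$ to states. It commutes with gauge transformations.

Let $\cI_c\subset\C[\SL_2^E]$ be the ideal generated by the four entries of $G_c-\id$. It does not depend on the starting point or the direction of $c$. We say that $\Psi=\mu(K)$ is \emph{flat around $c$} if $\mu$ vanishes on $\cI_c$. By \eqref{defW}, the state $\cW$ is gauge invariant, flat around every cycle, and has constant term 1.

\section{Exact Summations on Arbitrary Graphs} \label{sec:GF}

\subsection{Rational, Exponential and Bessel Generating Functions}

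Let $J_v$ be the total spin at $v$, that is, half the degree in the spinors sitting at $v$. Schwinger's weights differ from the geometric ones by a factor $(J_v+1)!$ per vertex. We keep the geometric weight on a subset $U$ of the vertices and define
\be
\cW^U=\prod_{v\notin U}(J_v+1)!\ \,\cW .
\ee
In our sign conventions, the theorem of Freidel and Hnybida \cite[Sec.~II]{fh} states that
\be \label{FH}
\cW^{\emptyset}=\f1{P^2},\qquad P=\sum_{C}\ \prod_{c\in C}(-A_c),
\ee
where $C$ runs over the sets of pairwise vertex-disjoint cycles, including the empty set.

For $S\subset U$, let $P_S$ be the part of this sum in which the vertices of $U$ visited by $C$ are exactly those of $S$. In particular, $P_\emptyset$ is the polynomial of the graph with $U$ deleted. For $S\neq\emptyset$ we put $x_S=-P_S/P_\emptyset$.

\begin{res} \label{res:closed}
On any graph and for any $U$,
\be \label{horn}
\cW^U=\f1{P_\emptyset^2}\sum_{\{p_S\geq0\}}\f{\bigl(1+\sum_Sp_S\bigr)!}{\prod_{v\in U}\bigl(1+\sum_{S\ni v}p_S\bigr)!}\ \prod_{S\neq\emptyset}\f{x_S^{\,p_S}}{p_S!}\,.
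\ee
For one and for two geometric vertices, this sums to
\be \label{closed}
\cW^{\{1\}}=\f{e^{x_1}}{P_\emptyset^2},\qquad\qquad
\cW^{\{1,2\}}=\f{e^{x_1+x_2}}{P_\emptyset^2}\ \f{I_1(2\sqrt y)}{\sqrt y},\qquad y=x_{12}+x_1x_2 .
\ee
\end{res}

\begin{proof}
We expand $P^{-2}=P_\emptyset^{-2}(1-\sum_Sx_S)^{-2}$ with the multinomial formula. The term $P_\emptyset^{-2}\prod_Sx_S^{p_S}$ has total spin $J_v=\sum_{S\ni v}p_S$ at each $v\in U$. Dividing it by $\prod_{v\in U}(J_v+1)!$ gives \eqref{horn}.

Next we insert $1/(J+1)!=\oint\f{ds}{2\pi i}\,e^s s^{-J-2}$, on circles large enough for the series to converge uniformly. For one vertex, the sum in \eqref{horn} becomes $\oint\f{ds}{2\pi i}\,e^s(s-x_1)^{-2}=e^{x_1}$. For two vertices it becomes
\be
\oint\f{ds_1\,ds_2}{(2\pi i)^2}\ \f{e^{s_1+s_2}}{\bigl[(s_1-x_1)(s_2-x_2)-y\bigr]^2}
=e^{x_1+x_2}\sum_{k\geq0}\f{(k+1)\,y^k}{(k+1)!^2}\,,
\ee
and the last series is $I_1(2\sqrt y)/\sqrt y$.
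\end{proof}

On the 2-vertex graph one has $P=1-\det X$, with $X=\sum_i|w_i\ra[z_i|$. Equations \eqref{FH} and \eqref{closed} then give $(1-\det X)^{-2}$, $e^{\det X}$ and $I_1(2\sqrt{\det X})/\sqrt{\det X}$, the three formulas of \cite{bl}. These three types of closed form thus occur on every graph, with zero, one and two geometric vertices respectively.

\subsection{The Geometric Generating Function of the Tetrahedron}

On the tetrahedron any two cycles meet, so $P=1-\sum_{v=1}^4Y_v-Q$. Here $Y_v$ is the polynomial $A_c$ of the triangle opposite to $v$, and $Q$ is the sum of the $A_c$ over the three quadrilaterals. The monomial $Q^q\prod_vY_v^{p_v}$ has $J_v=k-p_v$, where $k=q+\sum_vp_v$. Proceeding as above,
\be
\cW=\sum_{q,\{p_v\}}\f{(k+1)!\ Q^q}{q!}\prod_v\f{Y_v^{p_v}}{p_v!\,(k+1-p_v)!}
=\sum_{k\geq0}\f1{(k+1)!^3}\oint\f{dt}{2\pi i}\ \f{e^{tQ}}{t^{k+1}}\prod_v(1+tY_v)^{k+1},
\ee
where the contour circles the origin. A term $k=-1$ would integrate to zero, so we may include it. With ${}_0F_2(;1,1;x)=\sum_kx^k/k!^3$, we obtain
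\be \label{tetra}
\cW=\oint\f{dt}{2\pi i}\ e^{tQ}\ {}_0F_2\Bigl(;1,1;\ \f1t\prod_{v=1}^4(1+tY_v)\Bigr).
\ee
This expresses the fully geometric generating function of the 6j-symbols as one integral, valid for all values of the spinors.

\section{The Corner Equations and Their Unique Solution} \label{sec:wdw}

\subsection{The Hamiltonian at a Corner}

Consider a single edge. Put $x=[z|g|w\ra$ and $N=w\cdot\pp_w$, view $\pp_z$ and $\pp_w$ as column vectors, and introduce the $2\times2$ matrix of operators $D=\epsilon^{-1}\pp_z\,{}^t\pp_w-|z\ra[w|$. Then
\be \label{edge}
\epsilon^{-1}\pp_z\,e^x=g|w\ra\,e^x,\qquad {}^t\pp_w\,e^x=[z|g\,e^x,\qquad D\,e^x=(1+N)\,g\,e^x .
\ee
The first two identities are immediate. They give $\epsilon^{-1}\pp_z{}^t\pp_we^x=(g+g|w\ra[z|g)e^x$. The third follows since $g|w\ra[z|g=xg+|z\ra[w|$, by \eqref{spinorid}. Thus $(1+N)^{-1}D$ is the holonomy operator of the spinor formalism \cite{bl,lt}.

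The Wheeler-DeWitt operator of \cite{bl} at the corner 1 of a cycle is
\be \label{H1}
H_1={}^t\pp_{w_n}\,D_{n-1}\cdots D_2\ \epsilon^{-1}\pp_{z_1}\ -\ [z_n|w_1\ra\prod_{a=2}^{n-1}(1+N_a),
\ee
and $H_i$ is obtained by shifting the labels. We call $H_i\Psi=0$ the \emph{corner equations}. By \eqref{edge},
\be \label{Hmu}
H_1\,\mu(K)=\prod_{a=2}^{n-1}(1+N_a)\ \mu\Bigl([z_n|\,(G_c-\id)\,|w_1\ra\,K\Bigr).
\ee
A state which is flat around $c$ therefore solves its $n$ corner equations. The converse is not obvious: the spinors $z_n$ and $w_1$ also occur in $K$, so they cannot be stripped from \eqref{Hmu}.

We will need $H_i$ in terms of the invariant operators of each corner,
\be
\Delta_a=\epsilon_{AB}\,\pp_{z_{a-1}^A}\pp_{w_a^B},\qquad
L_a^+=w_a\cdot\pp_{z_{a-1}},\qquad L_a^-=z_{a-1}\cdot\pp_{w_a},\qquad 2L_a^0=[L_a^+,L_a^-].
\ee
For each $D_a$ in \eqref{H1}, choose either the derivative term ($\sigma_a=+$) or the multiplication term ($\sigma_a=-$). The corner $a$ then contracts a row from the edge $a$, either ${}^t\pp_{w_a}$ or $-[w_a|$, with a column from the edge $a-1$, either $\epsilon^{-1}\pp_{z_{a-1}}$ or $|z_{a-1}\ra$. This gives
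\be \label{Hsigma}
H_i=\sum_{\substack{\sigma\in\{\pm\}^n\\ \sigma_{i-1}=\sigma_i=+}}\ \prod_{a\neq i}T_a^{\sigma_{a-1}\sigma_a}\ -\ F_i\prod_{a\neq i-1,i}(1+N_a),
\ee
with
\be
T_a^{++}=\Delta_a,\qquad T_a^{+-}=-L_a^+,\qquad T_a^{-+}=L_a^-,\qquad T_a^{--}=F_a .
\ee

\subsection{Uniqueness on Every Graph}

The following statement answers the question raised in \cite{bl}.

\begin{res} \label{res:unique}
On any graph, a gauge invariant state which solves the corner equations of all the cycles is a constant multiple of $\cW$.
\end{res}

\begin{proof}
After subtracting a multiple of $\cW$, we may assume that the solution $\Psi$ has no constant term. Suppose that $\Psi\neq0$, and let $\Psi_0$ be its homogeneous part of lowest degree. In \eqref{Hsigma}, the term with only plus signs lowers the degree by $2(n-1)$, strictly more than any other term. Hence $\prod_{a\neq i}\Delta_a\,\Psi_0=0$ for every cycle and every corner $i$. For the Bargmann scalar product, $\Delta_a$ is the adjoint of the multiplication by $F_a$. So $\Psi_0$ is orthogonal to every polynomial divisible by one of the products $\prod_{a\neq i}F_a$.

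By the first fundamental theorem of invariant theory for $\SL_2$ \cite{weyl}, $\Psi_0$ is a linear combination of monomials in the brackets of spinors sitting at a common vertex. These monomials are homogeneous in each spinor, so we can take them non-constant and satisfying the matching condition.

Let $M$ be one of them. Start along an edge whose spinors occur in $M$, and walk on $\Gamma$ according to the following rule. On reaching a vertex, choose a bracket of $M$ which contains the spinor of the incoming edge, and leave by the other edge of that bracket. The matching condition guarantees that this is always possible, and consecutive edges are different because the bracket is antisymmetric. Stop when a vertex is visited for the second time.

The part of the walk between the two visits is a cycle, and we call the repeated vertex $v_1$. The brackets chosen at its other vertices are $F_2,\dots,F_n$, up to signs. Thus $F_2\cdots F_n$ divides $M$, and $\Psi_0$ is orthogonal to $M$. Since this holds for every $M$, the polynomial $\Psi_0$ is orthogonal to itself, a contradiction.
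\end{proof}

On the 2-vertex graph every bracket is the $F_2$ of a cycle of length two, so the proof does not need the matching condition. The corner equations and the closure constraints then imply on their own that $\Psi\propto\cW$. In particular they imply the $\U(N)$ equations, as was expected but not proved in \cite{bl}.

\section{Equivalence with Flatness on a Single Cycle} \label{sec:local}

Result~\ref{res:unique} involves all the cycles of the graph, whose number is typically exponential. It says nothing about the situation met in gravity, where only the faces of a cell complex are constrained. Our main result shows that the equations work one cycle at a time.

\begin{res} \label{res:local}
Let $c$ be a cycle of length $n\geq3$ in any graph. A state, gauge invariant or not, satisfies $H_1\Psi=\dots=H_n\Psi=0$ if and only if it is flat around $c$.
\end{res}

One implication follows from \eqref{Hmu}. The rest of this section proves the other. Both properties can be tested on each coefficient of the expansion of $\Psi$ in the spinors of the edges outside $c$. We may therefore assume that $\Gamma$ consists of the cycle alone.

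\subsection{Reduction to a Recursion} \label{sec:recursion}

Consider the polynomials in the four components of $z_{a-1}$ and $w_a$. Then $F_a$ is a non-degenerate quadratic form, and $\Delta_a$ is its Laplacian. The usual expansion in four-dimensional spherical harmonics decomposes these polynomials as
\be
\bigoplus_{k\in\N,\ l\in\N/2}F_a^k\,\cH^l_a,\qquad \cH_a^l\simeq\cV^l\otimes\cV^l,
\ee
where $\cH^l_a$ is the kernel of $\Delta_a$ in degree $2l$. The gauge group at $v_a$ acts on the first factor $\cV^l$. The $\mathfrak{sl}_2$ algebra spanned by $L_a^\pm$ and $L_a^0$ acts on the second, and commutes with $F_a$ and $\Delta_a$. This is the two-leg case of the algebra of invariant operators studied in \cite{un2,gs}. The commutator $[\Delta_a,F_a]$ equals 2 plus the degree. For $h\in\cH_a^l$ of $L_a^0$-weight $m$, we therefore have
\be \label{action}
\Delta_a\,F_a^kh=k(k+2l+1)\,F_a^{k-1}h,\qquad L_a^-L_a^+h=\bigl(l(l+1)-m(m+1)\bigr)h .
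\ee
The polynomial $F_a^kh$ has degree $k+l+m$ in $w_a$ and degree $k+l-m$ in $z_{a-1}$.

The operators $H_i$ preserve the \emph{type} $l=(l_1,\dots,l_n)$, where $l_a$ is the spin which leaves the cycle at $v_a$. Every state is a sum of states of definite type, with finitely many terms in each degree. It is thus enough to treat a solution of fixed type. We write $\cH=\bigotimes_a\cH_a^{l_a}$, and we denote by $\xi_m$ the component of weight $m=(m_1,\dots,m_n)$ of a vector $\xi\in\cH$. The subspace of total weight $\sum_am_a=0$ is denoted $\cH_0$.

We label the terms of $\Psi$ by the dimensions $d_a=N_a+1$ of the edge representations. The matching condition gives
\be \label{ansatz}
\Psi=\sum_{d\in\Z^n}\ \prod_a\f{F_a^{k_a}}{d_a!}\ \phi(d),\qquad
m_a=\f{d_a-d_{a-1}}2,\qquad k_a=\f{d_a+d_{a-1}}2-1-l_a,
\ee
where $\phi(d)\in\cH_0$ has weight $m$. The sum runs over the \emph{admissible} $d$, for which $m_a\in\{-l_a,\dots,l_a\}$ and $k_a\geq0$ for all $a$. We set $\phi(d)=0$ for the other $d$.

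We now insert \eqref{ansatz} in \eqref{Hsigma} and extract the coefficient of $F_i\prod_aF_a^{k_a}$ of weight $m$. Reading the signs $\sigma_a$ as $\pm1$, we find that for every admissible $d$,
\be \label{rec}
\phi(d)=\f1{\prod_{a\neq i-1,i}d_a}\ \sum_{\substack{\sigma\in\{\pm\}^n\\ \sigma_{i-1}=\sigma_i=+}}\ \prod_a\f{d_a!}{(d_a+\sigma_a)!}\ \prod_{a\neq i}\tau_a^{\sigma_{a-1}\sigma_a}\ \phi(d+\sigma),
\ee
with
\be
\tau_a^{++}=d_{a-1}(d_a+1)-L_a^-L_a^+,\qquad \tau_a^{+-}=-L_a^+,\qquad\tau_a^{-+}=L_a^-,\qquad\tau_a^{--}=1 .
\ee
To obtain $\tau_a^{++}$, put $\bar d=(d_a+d_{a-1})/2$. By \eqref{action}, $\Delta_a$ contributes $(k_a+1)(k_a+2l_a+2)=\bar d(\bar d+1)-l_a(l_a+1)$. Moreover $d_{a-1}(d_a+1)=\bar d(\bar d+1)-m_a(m_a+1)$, and the second formula of \eqref{action} accounts for the difference.

\subsection{The Large Spin Limit} \label{sec:limit}

The label $d$ is determined by $r=d_1$ and the weight $m$, and we write it $d(r,m)$. Only finitely many weights occur, so $d_a=r+O(1)$. For large $r$, the label $d(r,m)$ is admissible for every weight $m$ of $\cH_0$.

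Let us estimate the operators which multiply $\phi(d+\sigma)$ in \eqref{rec}. For $\sigma=\mathbf 1\equiv(+,\dots,+)$, the operator is exactly
\be \label{allplus}
\f{d_i}{d_i+1}\ \prod_{a\neq i}\Bigl(1-\f{L_a^-L_a^+}{d_{a-1}(d_a+1)}\Bigr).
\ee
Suppose instead that $\sigma$ has $p$ minus signs, arranged in $\rho\geq1$ blocks of consecutive edges. Then $n-1-p-\rho$ of the corners $a\neq i$ are of type $++$. The power of $r$ in this term is
\be
-(n-2)+(2p-n)+2(n-1-p-\rho)=-2\rho .
\ee
A single block, made of the edges $a,\dots,b-1$ with $i<a<b<i+n$, gives the operator
\be \label{oneblock}
-\f1{r^2}\,L_a^+L_b^-+O(r^{-3}).
\ee
All the remaining terms are $O(r^{-4})$.

Take $i=1$ first. Every $d+\sigma$ in \eqref{rec} then has first entry $r+1$. The vectors
\be
\chi^{(r)}=\f1r\sum_m\phi\bigl(d(r,m)\bigr)\ \in\cH_0,\qquad r\geq1,
\ee
thus satisfy a linear recursion $\chi^{(r)}=R_r\,\chi^{(r+1)}$. By \eqref{allplus} and \eqref{oneblock}, $R_r=1+O(r^{-2})$. For large $r$ the matrix $R_r$ is invertible and $R_r^{-1}=1+O(r^{-2})$, so the sequence $\chi^{(r)}$ is bounded. Its increments are then $O(r^{-2})$, and it has a limit
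\be
\chi=\lim_{r\to\infty}\chi^{(r)} .
\ee
Furthermore, $\chi^{(r)}=R_r\cdots R_{s-1}\chi^{(s)}$, and these products of matrices stay bounded as $s\to\infty$. If $\chi=0$, all the $\chi^{(r)}$ vanish. Hence \emph{the linear map $\Psi\mapsto\chi$ is injective on the solutions of type $l$}.

\subsection{Compatibility between Neighboring Corners} \label{sec:compat}

We now know that $\phi(d(r,m))=r\,\chi_m+o(r)$. Inserting this in the subleading terms of \eqref{rec} gives, for any corner $i$ and for $d=d(r,m)$,
\be \label{expansion}
\phi(d)=\f{d_i}{d_i+1}\,\phi(d+\mathbf 1)-\f1r\,(B_i\chi)_m+o(r^{-1}),\qquad
B_i=\sum_{a\neq i}L_a^-L_a^++\sum_{i<a<b<i+n}L_a^+L_b^- .
\ee
We subtract the equations of the corners $i$ and $i+1$. Since
\be
\f{d_i}{d_i+1}-\f{d_{i+1}}{d_{i+1}+1}=-\f{2m_{i+1}}{r^2}+O(r^{-3}),
\ee
the terms of order $1/r$ yield $(2L_{i+1}^0+B_i-B_{i+1})\chi=0$. This operator simplifies in terms of the total generators $L^\pm=\sum_aL_a^\pm$:
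\be
\begin{aligned}
2L_{i+1}^0+B_i-B_{i+1}
&=\bigl(2L^0_{i+1}+L_{i+1}^-L_{i+1}^+\bigr)-L_i^-L_i^+
+L_{i+1}^+\sum_{b\neq i,i+1}L_b^--L_i^-\sum_{a\neq i,i+1}L_a^+\\
&=L_{i+1}^+\sum_{b\neq i}L_b^--L_i^-\sum_{a\neq i+1}L_a^+
\ =\ L_{i+1}^+L^--L_i^-L^+ .
\end{aligned}
\ee
Put $\alpha=L^-\chi$ and $\beta=L^+\chi$. These vectors have total weights $-1$ and $+1$, and $L_{i+1}^+\alpha=L_i^-\beta$. Denoting by $e_a$ the standard basis of $\Z^n$, this reads
\be \label{twoterm}
L_{i+1}^+\,\alpha_m=L_i^-\,\beta_{m+e_i+e_{i+1}}\qquad\text{for all $i$ and all $m$}.
\ee
We claim that $\alpha=0$. Recall that $L_a^+$ is injective on the weights with $m_a<l_a$, and that $L_a^-$ is injective on those with $m_a>-l_a$.

\paragraph{From $\alpha$ to $\beta$.} Let $\alpha_m\neq0$. If $m_{i+1}<l_{i+1}$, then \eqref{twoterm} gives $\beta_{m+e_i+e_{i+1}}\neq0$, which in turn requires $m_i<l_i$. The strict inequality thus propagates around the cycle. It holds for at least one index, because $\sum_am_a=-1$. Hence $\beta_{m+e_i+e_{i+1}}\neq0$ for every $i$.

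\paragraph{From $\beta$ to $\alpha$.} Let $\beta_m\neq0$. If $m_i>-l_i$, then \eqref{twoterm} gives $\alpha_{m-e_i-e_{i+1}}\neq0$, which requires $m_{i+1}>-l_{i+1}$. Since $\sum_am_a=1$, the same reasoning shows that $\alpha_{m-e_i-e_{i+1}}\neq0$ for every $i$.

\medskip

Apply the first step with $i=1$ and the second with $i=2$. We find that $\alpha_m\neq0$ implies $\alpha_{m+e_1-e_3}\neq0$. For $n\geq3$ the vector $e_1-e_3$ is non-zero, and a finite set of weights which is stable under a non-zero translation is empty. Therefore $L^-\chi=0$. A vector of weight zero annihilated by $L^-$ in a finite-dimensional representation is invariant, so \emph{$\chi$ is invariant under the total $\mathfrak{sl}_2$}.

\subsection{Counting the Solutions}

Write $\cV^{l}=\bigotimes_a\cV^{l_a}$, so that $\cH\simeq\cV^l\otimes\cV^l$. We have shown that the solutions of type $l$ inject into $\cV^l\otimes\Inv(\cV^l)$. They include the flat states of type $l$, which we now count.

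Using $G_c$ as a coordinate in place of $g_n$, one sees that $\C[\SL_2^n]/\cI_c$ is the algebra of polynomial functions on $Z=\{G_c=\id\}\simeq\SL_2^{n-1}$. The gauge group $\SL_2^n$ acts on $Z$ by $g_a\mapsto h_{a+1}g_ah_a^{-1}$. This action is transitive, and the stabilizer of the trivial connection is the diagonal $\SL_2$. The Peter-Weyl theorem then gives
\be
\C[\SL_2^n]/\cI_c\ \simeq\ \bigoplus_l\ \cV^l\otimes\Inv(\cV^l).
\ee
By \eqref{dictionary}, the flat states of type $l$ are the linear forms on the summand $l$. Their dimension equals our upper bound on the dimension of the space of solutions. Every solution is therefore flat, and Result~\ref{res:local} is proved. \hfill$\square$

\medskip

The proof has a simple interpretation. A flat face can be shrunk to a single node with legs $l_1,\dots,l_n$, and the limit $\chi$ labels the solutions by the intertwiners of that node.

\section{Physical States on a 2-Complex} \label{sec:complex}

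\subsection{All the Solutions}

Let $\cC$ be any set of cycles of $\Gamma$, each of length at least three. We glue a disc along each of them and denote by $\pi$ the fundamental group of the resulting 2-complex. A spanning tree of $\Gamma$ gives a presentation of $\pi$ with $b=E-V+1$ generators and one relator $r_c$ per cycle. We define
\be
R(\pi)=\C[\SL_2^{\,b}]\big/\bigl(\text{entries of } r_c-\id,\ c\in\cC\bigr),\qquad \cX(\pi)=R(\pi)^{\SL_2},
\ee
where $\SL_2$ acts by conjugation. These are the coordinate rings of the representation scheme and of the character scheme of $\pi$. They depend only on the group \cite{lm}.

\begin{res} \label{res:complex}
The gauge invariant states which solve the corner equations of the cycles of $\cC$ form a space isomorphic to the dual of $\cX(\pi)$. The evaluation at a flat $\SL_2$ connection $g$ corresponds to the solution $\varphi(g)$. The only solutions are the multiples of $\cW$ if and only if every homomorphism $\pi\to\SL(2,\C)$ is trivial.
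\end{res}

\begin{proof}
By Result~\ref{res:local}, the solutions are the gauge invariant linear forms on $\C[\SL_2^E]/\sum_{c\in\cC}\cI_c$. Averaging over $\SU(2)^V$ identifies them with arbitrary linear forms on the invariant subalgebra.

Fixing the gauge along the tree identifies $\SL_2^E$ with $\SL_2^{V-1}\times\SL_2^{\,b}$. The gauge transformations away from the root act by translations on the first factor, and each $G_c$ is conjugate to the word $r_c$ in the second factor. The invariant subalgebra is therefore $\cX(\pi)$. The statement about $\varphi(g)$ is the definition \eqref{defW}.

It remains to decide when $\cX(\pi)=\C$. Note first that a non-zero homomorphism $\lambda:\pi\to(\C,+)$ gives a family of representations $\mathrm{diag}(e^{t\lambda},e^{-t\lambda})$ whose traces are not constant.

If $\cX(\pi)=\C$, there is thus no such $\lambda$, and all traces equal 2 in every representation. By Kolchin's theorem, every representation is then conjugate to one of the form $\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$, and so it is trivial.

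Conversely, if every representation is trivial, the finitely generated algebra $R(\pi)$ has a single maximal ideal $\mathfrak m$. The dual of $\mathfrak m/\mathfrak m^2$ is the space of homomorphisms $\pi\to(\mathfrak{sl}_2,+)$, which vanishes by the remark above. Nakayama's lemma gives $\mathfrak m=0$, hence $\cX(\pi)=R(\pi)=\C$.
\end{proof}

This is the algebraic form of the usual description of BF theory by flat connections \cite{baez}. The content of Result~\ref{res:complex} is that the scalar equations of \cite{bl} produce this space and nothing more.

\subsection{Consequences}

\setcounter{paragraph}{0}

\paragraph{The smallest number of cycles.} On a graph without multiple edges, the $E-V+1$ fundamental cycles of any spanning tree give $\pi=1$. Their corner equations therefore determine $\cW$. The same holds for the bounded faces when the graph is also planar and 2-connected. Fewer cycles never suffice, since a presentation with fewer relators than generators admits a non-zero homomorphism to $(\C,+)$. For instance, three triangles characterize the function \eqref{tetra}, and six triangles characterize the coherent amplitude of the 4-simplex.

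\paragraph{Other combinatorial weights.} Let $f$ be any nowhere vanishing function of the total spins $J_v$. Multiplication by $f$ is a bijection on gauge invariant states. Results~\ref{res:unique} and \ref{res:complex} then apply to the generating function $f\,\cW$ and the operators $fH_if^{-1}$. At a vertex carrying Schwinger's weight, this amounts to the replacements
\be
\Delta_a\ \to\ (J_{v_a}+2)^{-1}\Delta_a,\qquad F_a\ \to\ (J_{v_a}+1)F_a
\ee
in \eqref{Hsigma}. Each function $\cW^U$ of Sec.~\ref{sec:GF}, including $P^{-2}$, is thus the unique normalized gauge invariant solution of its own equations.

\paragraph{A conical defect.} Suppose that $\pi\simeq\Z$ is generated by a cycle $c$, as on an annulus. Then $\cX(\pi)=\C[\tr G_c]$. By \eqref{edge}, the additional equation
\be
\tr\bigl(D_n\cdots D_1\bigr)\,\Psi=2\cos\theta\ \prod_{a=1}^n(1+N_a)\,\Psi
\ee
says that $\mu$ vanishes on the ideal generated by $\tr G_c-2\cos\theta$. Exactly one solution survives up to normalization. It is the coherent spin network evaluated on the connection with class angle $\theta$ around $c$.

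\section*{Outlook}

We have obtained
\begin{itemize}
\item the equivalence between the corner equations of a cycle of length at least three and the flatness of its holonomy,
\item the complete space of solutions on any 2-complex with such faces, and the least number of cycles which determines the evaluation,
\item the uniqueness of the geometric generating function as a solution of the equations of \cite{bl}, on every graph,
\item exponential and Bessel closed forms on every graph, and a single integral for the geometric generating function of the tetrahedron.
\end{itemize}

Some questions remain. When more than two vertices carry the geometric weight, \eqref{horn} is in general a multiple hypergeometric series, and we have not reduced it to one integral beyond the tetrahedron. We have not studied its saddle points either. On the side of the dynamics, the argument of Sec.~\ref{sec:local} rests on a first order recursion and on the weights of $\mathfrak{sl}_2$. It would be natural to try it on the $q$-deformed Hamiltonians of \cite{bdp}, to see whether one constraint per corner is also enough with a cosmological constant.

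\appendix

\section{Sharpness of the Equivalence with Flatness} \label{app:sharp}

\setcounter{paragraph}{0}

\paragraph{Cycles of length two.} Take the 2-vertex graph with four edges. The corner equations of the cycle made of the edges $i$ and $j$ are
\be
\epsilon_{AB}\,\pp_{z_i^A}\pp_{z_j^B}\Psi=[w_i|w_j\ra\,\Psi,\qquad
\epsilon_{AB}\,\pp_{w_i^A}\pp_{w_j^B}\Psi=[z_i|z_j\ra\,\Psi .
\ee
The rescaled function $\cW(t_kz_k,w_k)$ solves them whenever $t_it_j=1$. Choose $t_1=t_3=t$ and $t_2=t_4=1/t$. We get a gauge invariant solution for the four faces $(12)$, $(23)$, $(34)$, $(41)$, which has constant term 1 and differs from $\cW$ when $t^2\neq1$. These faces form a sphere, so flatness around all of them would force it to equal $\cW$. Hence Result~\ref{res:local} fails for $n=2$.

\paragraph{Leaving out one corner.} Let $n\geq3$ and let $l\geq1$ be an integer. Take a non-zero $h\in\cH_1^l$ of weight zero, and set
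\be
\Psi=\sum_{k\geq l}\f{F_1^{k-l}\,(F_2\cdots F_n)^k\ h}{(k-l)!\,(k+l+1)!\,(k+1)!^{\,n-2}}\,.
\ee
The term $k$ has $N_a=k$ on every edge. Any term of \eqref{Hsigma} with a minus sign contains some $L_a^\pm$ with $a\neq1$, and so annihilates $\Psi$. For $i\neq1$, \eqref{action} shows that $\prod_{a\neq i}\Delta_a$ maps the term $k+1$ to $(k+1)^{n-2}F_i$ times the term $k$, and annihilates the first term. Thus $H_i\Psi=0$ for all $i\neq1$. However, $\Psi$ has type $(l,0,\dots,0)$, for which there is no intertwiner, so it is not flat. All $n$ corners are needed in Result~\ref{res:local}.

\section{A Triangle with Two External Spins One Half} \label{app:example}

We illustrate Sec.~\ref{sec:local} with $n=3$ and $l=(0,\f12,\f12)$, leaving aside the factor of $\cH$ on which the gauge group acts. There are two weights, and we write
\be
\phi(r,r+1,r)=x_r\,|+,-\ra,\qquad \phi(r,r-1,r)=y_r\,|-,+\ra .
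\ee
For $i=2$, the recursion \eqref{rec} gives $x_r=\f r{r+1}x_{r+1}$ and $y_r=\f{r-1}r\,y_{r+1}$. Hence $x_r=\xi\,r$ and $y_r=\eta\,(r-1)$ for two constants $\xi$ and $\eta$. For $i=1$ it gives
\be
x_r=\f{r^2(r+2)}{(r+1)^3}\,x_{r+1}-\f{y_{r+1}}{(r+1)^2}\,,
\ee
which holds exactly when $\eta=-\xi$. The limit $\chi=\xi\bigl(|+,-\ra-|-,+\ra\bigr)$ is the singlet, in agreement with Sec.~\ref{sec:compat}.

\begin{thebibliography}{99}

\bibitem{twisted}
L. Freidel and S. Speziale,
{\it From twistors to twisted geometries},
Phys. Rev. D {\bf 82} (2010) 084041 [arXiv:1006.0199].

\bibitem{un2}
L. Freidel and E.R. Livine,
{\it U(N) Coherent States for Loop Quantum Gravity},
J. Math. Phys. {\bf 52} (2011) 052502 [arXiv:1005.2090].

\bibitem{un4}
M. Dupuis and E.R. Livine,
{\it Holomorphic Simplicity Constraints for 4d Spinfoam Models},
Class. Quant. Grav. {\bf 28} (2011) 215022 [arXiv:1104.3683].

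\bibitem{schwinger}
J. Schwinger,
{\it On angular momentum},
Report US AEC NYO-3071 (1952).

\bibitem{bargmann}
V. Bargmann,
{\it On the Representations of the Rotation Group},
Rev. Mod. Phys. {\bf 34} (1962) 829.

\bibitem{westbury}
B.W. Westbury,
{\it A generating function for spin network evaluations},
Banach Center Publ. {\bf 42} (1998) 447.

\bibitem{cm}
F. Costantino and J. March\'e,
{\it Generating series and asymptotics of classical spin networks},
J. Eur. Math. Soc. {\bf 17} (2015) 2417 [arXiv:1103.5644].

\bibitem{fh}
L. Freidel and J. Hnybida,
{\it On the exact evaluation of spin networks},
arXiv:1201.3613.

\bibitem{ising}
V. Bonzom, F. Costantino and E.R. Livine,
{\it Duality between Spin networks and the 2D Ising model},
arXiv:1504.02822.

\bibitem{bl}
V. Bonzom and E.R. Livine,
{\it Generating Functions for Coherent Intertwiners},
arXiv:1205.5677.

\bibitem{charles}
C. Charles and E.R. Livine,
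{\it The Fock Space of Loopy Spin Networks for Quantum Gravity},
arXiv:1603.01117.

\bibitem{bf}
V. Bonzom and L. Freidel,
{\it The Hamiltonian constraint in 3d Riemannian loop quantum gravity},
Class. Quant. Grav. {\bf 28} (2011) 195006 [arXiv:1101.3524].

\bibitem{blspinor}
V. Bonzom and E.R. Livine,
{\it A new Hamiltonian for the Topological BF phase with spinor networks},
arXiv:1110.3272.

\bibitem{bdp}
V. Bonzom, M. Dupuis and Q. Pan,
{\it Spinor Representation of the Hamiltonian Constraint in 3D LQG with a Non-zero Cosmological Constant},
arXiv:2111.14471.

\bibitem{fh2}
L. Freidel and J. Hnybida,
{\it A Discrete and Coherent Basis of Intertwiners},
arXiv:1305.3326.

\bibitem{bghy}
E. Bianchi, J. Guglielmon, L. Hackl and N. Yokomizo,
{\it Loop expansion and the bosonic representation of loop quantum gravity},
arXiv:1609.02219.

\bibitem{lt}
E.R. Livine and J. Tambornino,
{\it Holonomy Operator and Quantization Ambiguities on Spinor Space},
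arXiv:1302.7142.

\bibitem{weyl}
H. Weyl,
{\it The Classical Groups: Their Invariants and Representations},
Princeton University Press (1939).

\bibitem{gs}
F. Girelli and G. Sellaroli,
{\it SO*(2N) coherent states for loop quantum gravity},
arXiv:1701.07519.

\bibitem{lm}
A. Lubotzky and A.R. Magid,
{\it Varieties of representations of finitely generated groups},
Mem. Amer. Math. Soc. {\bf 58} (1985), no. 336.

\bibitem{baez}
J.C. Baez,
{\it An Introduction to Spin Foam Models of Quantum Gravity and BF Theory},
arXiv:gr-qc/9905087.

\end{thebibliography}

\end{document}
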